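# Constant regret for MNL assortment control under degeneracy and ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Wang and Zhou proved $O(\log T)$ regret for dynamic multinomial-logit (MNL) assortment optimization with knapsack constraints, assuming non-degeneracy. They asked whether logarithmic or constant regret is possible without that assumption. Known constant-regret results require non-degeneracy or uniqueness. We answer the question, on every instance, for all policies whose sales rates have a deterministic limit. If some optimal fluid solution minimizes variance along every edge of the polytope of optimal bid prices, then a polynomial-time re-solving policy has $O(1)$ regret. Otherwise every such policy has $\Omega(\sqrt T)$ regret. The first case covers, among others, all instances without a cardinality limit and all instances with generic preference weights. The second case also occurs.

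## 1. Setting and results

### 1.1 Model

We use the model of [1]. Product $i\in\{1,\dots,N\}$ has revenue $r_i\in[0,1]$, weight $v_i>0$ and consumption vector $A_i\in\mathbb R_+^M$. Index $0$ means no purchase, with $v_0=1$, $r_0=0$, $A_0=0$.

In each of $T$ periods the seller offers a set $S$ of at most $K$ products, where $1\le K\le N$. Each offered product must fit in the remaining inventory. The customer chooses $i\in S\cup\{0\}$ with probability
$$p_i(S)=\frac{v_i}{1+\sum_{j\in S}v_j}.$$
Let $S_t$ and $i_t$ be the assortment and choice in period $t$. Let $X_t\in\mathbb Z_+^{N+1}$ count the choices up to period $t$. Writing $Ay=\sum_i y_iA_i$, the remaining inventory is $c_t=C-AX_t$.

A policy earns $\mathrm{Rev}=\mathbb E\,r\cdot X_T$. Its *regret* is $\mathrm{OPT}-\mathrm{Rev}$, where OPT is the value of the best non-anticipating policy.

The polytope $\{x\in[0,1]^N:\sum_i x_i\le K\}$ has $0/1$ vertices, so the vectors $p(S)$ generate the cone
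$$\mathcal K=\Big\{y\in\mathbb R_+^{N+1}:\ y_i/v_i\le y_0\ \ \forall i,\quad \sum_{i\ge1}y_i/v_i\le Ky_0\Big\}.$$
The fluid problem of [1], written in sales variables as in [9], is
$$\mathrm{LP}(c,n):\qquad \max\{r\cdot y:\ y\in\mathcal K,\ \mathbf 1\cdot y=n,\ Ay\le c\}.$$
Its dual is $\min_{\lambda\ge0}\{\lambda\cdot c+n\mu(\lambda)\}$, where
$$\mu(\lambda)=\max_S\sum_ip_i(S)(r_i-\lambda\cdot A_i)\ge 0.$$
Call a maximizing $S$ *$\lambda$-optimal*. Complementary slackness says that if $y=\sum_S x_Sp(S)$ with $x\ge0$ and $\lambda$ are optimal, then $\lambda\cdot(c-Ay)=0$ and every $S$ with $x_S>0$ is $\lambda$-optimal.

Except in Theorem 3, we take $C=\gamma T$ for a fixed vector $\gamma>0$, as in [1]. Let $\Phi$, $F$ and $D$ be the value, primal optimal set and dual optimal set of $\mathrm{LP}(\gamma,1)$. Both sets are polytopes.

### 1.2 Previous results

- Chen, Liu, Wang and Zhou [1] prove $O(\log T)$ regret under their non-degeneracy assumption (A3). That assumption makes the active constraints at a fluid optimum linearly independent, so $D$ is a single point.
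- Jasin and Kumar [2] prove $O(1)$ regret for network revenue management with customer choice, also under non-degeneracy.
- Vera, Banerjee and Gurvich [3] stated $O(1)$ regret for menu pricing and assortment control without non-degeneracy. Their 2026 erratum [4] adds a uniqueness requirement and notes that the revision affects the assortment problem. (We rely on the abstract of [4]. Theorem 1 covers instances where neither the primal nor the dual solution is unique.)
- When each request is seen before the decision, constant regret needs neither assumption [5–8]. In those models the decision does not affect the noise. Here it does.
- For degenerate restless bandits, Yan, Wang and Ying [10] use a Gaussian correction to the fluid LP. Their optimality bound also assumes uniqueness.

For general instances of the present problem, the best guarantees we know of are $\widetilde O(\sqrt T)$; see the references in [1].

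### 1.3 The policy

A *tie-breaking rule* $h$ is a finite list of linear functionals that ends with the coordinate functionals. Let $y^h(c,n)$ be the unique optimal solution of $\mathrm{LP}(c,n)$ that minimizes this list lexicographically. Put $y^h=y^h(\gamma,1)$.

> **Policy $\pi_h$.** With inventory $c$ and $n$ periods left, write $y^h(c,n)=\sum_Sx_Sp(S)$ with $x\ge0$, using at most $N+1$ assortments. Choose $S$ with the largest $x_S$. Offer it for $\lceil n/(4N+4)\rceil$ periods, offering $\emptyset$ whenever $S$ is unavailable. Then re-solve.

The largest-weight rule comes from [3, 7]. The decomposition is given by Carathéodory's theorem and takes polynomial time. The policy re-solves $O(N\log T)$ times. All our proofs also allow shorter blocks on a deterministic schedule, including re-solving every period.

### 1.4 New results

Let $\operatorname{supp}F$ be the set of indices $i$ with $y_i>0$ for some $y\in F$. The *bid-price polytope* is
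$$\mathcal Q=\{(\lambda\cdot A_i)_{i\in\operatorname{supp}F}:\lambda\in D\}.$$

**Definition.** A solution $y\in F$ is *quiet* if, for every edge $[q,q']$ of $\mathcal Q$, it minimizes $\sum_iy_i(q_i-q_i')^2$ over $F$.

Up to an additive constant on $F$, this sum is the per-period variance of consumption in the direction of the edge. For $y\in F$ define
$$\psi(y)=-\mathbb E\max_{q\in\mathcal Q}q\cdot G,\qquad G\sim\mathcal N(0,\operatorname{diag}(y)-yy^\top).$$
A family of policies, indexed by $T$, has *fluid limit* $y$ if $X_T/T\to y$ in probability, with $y$ deterministic.

**Theorem 1.** For every instance $(v,r,A,K,\gamma)$:

**(a)** For every rule $h$, the policy $\pi_h$ has fluid limit $y^h$, and
$$\mathrm{Rev}(\pi_h)\ge T\Phi+\sqrt T\,\psi(y^h)-O(1).$$

**(b)** If a quiet solution $y^\circ$ exists, then
$$\mathrm{OPT}=T\Phi+\sqrt T\,\psi(y^\circ)+O(1).$$
Every $\pi_h$ with $y^h$ quiet has regret $O(1)$. One of two explicit rules $h^+,h^-$ has this property, and a randomized polynomial-time choice between them also has regret $O(1)$.

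**(c)** Any family of policies that has a fluid limit which is not a quiet solution has regret $\Omega(\sqrt T)$.

**Corollary 2.** In each of the following cases a quiet solution exists, so constant regret is achieved, for **every** $\gamma>0$.

1. $K=N$ or $K=1$.
2. $M\le2$.
3. Each product uses one unit of a single resource.
4. $(A,r,K)$ is arbitrary, and $v$ avoids a null set depending only on $(A,r,K)$.
5. $(A,v,K)$ is arbitrary, and $r$ avoids finitely many hyperplanes depending only on $(A,v,K)$.

Section 6 gives an instance with $N=4$, $M=3$, $K=2$ and no quiet solution.

Theorem 1 and Corollary 2 are the main contribution. The next result is closer in spirit to [3, 4]. It needs uniqueness only of the sales vector, not of the mixture of assortments, and it removes the linear scaling of inventories assumed in [1].

**Theorem 3.** Suppose $\mathrm{LP}(c,n)$ has a unique optimal solution for all $(c,n)\ge0$, as holds in case 5 above. Then the regret of $\pi_h$ is bounded by a constant depending only on $(v,r,A,K)$, for all $T$ and all $C\ge0$.

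**Limitations.** Our constants depend on the instance and are not explicit. The benchmark must be OPT rather than $T\Phi$, because $\psi<0$ whenever $\mathcal Q$ is not a point. When no quiet solution exists, we do not construct an efficient low-regret policy. Part (c) shows that such a policy cannot have a deterministic fluid limit.

**Conventions.** The letter $\kappa$ denotes constants independent of $T$ that may change from line to line. We use Hoffman's bound [11]: for a fixed matrix $P$, the distance from $x$ to a nonempty set $\{z:Pz\le f\}$ is at most $\kappa|(Px-f)^+|$, uniformly in $f$.

## 2. The policy tracks a perturbed LP

Put $By=(Ay,\mathbf 1\cdot y)$ and $b_t=(c_t,T-t)=b_0-BX_t$. Extend $y^h$ to $\mathbb R^{M+1}$ by $y^h(b)=y^h(b^+)$. We need two properties.

**(P1)** *The map $y^h(\cdot)$ is positively homogeneous and Lipschitz.*

Homogeneity is clear. By Hoffman's bound, the optimal value of a feasible bounded LP is Lipschitz in its right-hand side. Fix the objectives one at a time at their optimal values. This describes $y^h(b)$ as the unique solution of a system with a fixed matrix and a Lipschitz right-hand side. Now apply Hoffman's bound once more.

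**(P2)** *If $z\in\mathcal K$ and $y^h(b)-z\in\mathcal K$, then $y^h(b)=z+y^h(b-Bz)$.*

Here $0\le Bz\le b^+$, so $(b-Bz)^+=b^+-Bz$. Hence $y^h(b)-z$ is feasible for the smaller problem. Adding $z$ to a lexicographically better solution of that problem would improve on $y^h(b)$.

Define
$$Y_t=\sum_{s\le t}e_s\,p(S_s),\qquad W_t=X_t-Y_t.$$
We take $e_s\equiv1$ everywhere except in Section 7. There the $e_s$ are i.i.d. $\mathrm{Exp}(1)$ and independent of the sales process. In both cases $W$ is a martingale.

**Lemma 4.** Under $\pi_h$, for either choice of weights and any $C\ge0$, there is a random time $t^*\le T$ with $\mathbb P(T-t^*\ge n)\le\kappa n^{-5}$ such that
$$y^h(b_0-BW_t)=Y_s+y^h\big(b_s-B(W_t-W_s)\big)\qquad(s\le t^*,\ s\le t\le T).\tag{1}$$
The constant does not depend on $C$.

*Proof.* Fix a small $\varepsilon>0$ and a large $n_0$. Call a re-solving time $s$, with $n=T-s$, *good* if $n\ge n_0$ and $\max_{t\ge s}|B(W_t-W_s)|\le\varepsilon n$. By the Doob and Burkholder inequalities with exponent 12, $s$ is bad with probability at most $\kappa n^{-6}$. Let $t^*$ be the first bad re-solving time, or $T$ if there is none. The tail bound follows.

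Let $s$ be good and let $S$ be the assortment chosen there. The weights $x_S$ sum to $n$, so
$$y^h(b_s)-\tfrac n{N+1}p(S)\in\mathcal K.\tag{2}$$
Take $s'$ between $s$ and the end of its block, and put $e=\sum_{s<u\le s'}e_u$. The last coordinate of $B(W_{s'}-W_s)$ is $s'-s-e$. Therefore
$$e\le\lceil n/(4N+4)\rceil+\varepsilon n\le n/(2N+2).$$

If $S$ has been offered up to time $s'$, then (2) gives
$$c_{s'}\ge\tfrac n{2N+2}Ap(S)-\varepsilon n\mathbf 1.$$
On every resource that $S$ uses, this exceeds the largest entry of $A$. By induction, $S$ is offered throughout the block.

For $t\ge s'$ let $y'=y^h(b_s-B(W_t-W_s))$. By (P1), $|y'-y^h(b_s)|\le\kappa\varepsilon n$. Let $\ell\ge0$ be one of the inequalities defining $\mathcal K$. If $\ell(p(S))=0$, then $\ell(y'-ep(S))\ge0$. Otherwise (2) gives
$$\ell(y')\ge\tfrac n{N+1}\ell(p(S))-\kappa\varepsilon n\ge e\,\ell(p(S)),$$
provided $\varepsilon$ is small enough for the finitely many pairs $(\ell,S)$. Thus $y'-ep(S)\in\mathcal K$, and (P2) yields
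$$y'=Y_{s'}-Y_s+y^h\big(b_{s'}-B(W_t-W_{s'})\big).$$
Chaining this over the blocks before $t^*$ proves (1). ∎

## 3. An exact revenue identity

Let $\mathcal S_F$ be the set of assortments with positive weight in some decomposition of some $y\in F$. Each of them is $\lambda$-optimal for every $\lambda\in D$. Let $I$ be their intersection, and let $J$ be their union minus $I$. Then $\operatorname{supp}F=\{0\}\cup I\cup J$.

### 3.1 Slot prices

For $\lambda\in D$ we have $\mu=\mu(\lambda)=\Phi-\lambda\cdot\gamma$. Put $m_i=r_i-\lambda\cdot A_i-\mu$ for $i\ge0$, and call $v_im_i$ the *score* of product $i\ge1$. Since
$$p(S)\cdot m=p_0(S)\Big(\sum_{i\in S}v_im_i-\mu\Big),$$
the $\lambda$-optimal sets are those of maximum total score, and that maximum is $\mu$.

Let $\beta$ be the positive part of the $K$-th largest score. A $\lambda$-optimal set contains every product with score above $\beta$ and none with score below $\beta$. It has size $K$ if $\beta>0$. Hence scores are at least $\beta$ on $I$, at most $\beta$ off $I$, and equal to $\beta$ on $J$. Moreover,
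$$\mu=\sum_{i\in I}v_im_i+(K-|I|)\beta.\tag{3}$$

View the display as $K$ slots. Reserve one slot for each $i\in I$ and give it price $v_im_i$. Call the other $K-|I|$ slots *pooled* and give each of them price $\beta$. Let $a(\lambda)\in\mathbb R_+^K$ be the vector of slot prices. By (3), its entries sum to $\mu$, and it is affine in $\lambda\in D$.

When $S_t$ is offered, put the products of $S_t\cap I$ in their reserved slots. Put the other products in free slots by a fixed rule. Let $\epsilon_{t,k}$ be auxiliary independent uniform signs. Define $\xi_0=0$ and
$$\xi_{t,k}-\xi_{t-1,k}=\begin{cases}\mathbf 1\{i_t=j\}/v_j-\mathbf 1\{i_t=0\}&\text{if slot $k$ holds product }j,\\ \epsilon_{t,k}\mathbf 1\{i_t=0\}&\text{if slot $k$ is empty.}\end{cases}$$

Let $\mathcal F_t$ contain the first $t$ periods and $S_{t+1}$. Under any policy, $\xi$ is a martingale with bounded increments. Given that $S$ is offered, with product $j(k)$ in slot $k$, the increment of $u\cdot\xi$ has variance
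$$p_0(S)\Big[\Big(\sum_{k\text{ occupied}}u_k\Big)^2+\sum_{k\text{ occupied}}\frac{u_k^2}{v_{j(k)}}+\sum_{k\text{ empty}}u_k^2\Big].\tag{4}$$
This quadratic form is positive definite for every $S$.

Put $d_t(\lambda)=a(\lambda)\cdot(\xi_t-\xi_{t-1})-m_{i_t}$, and define the *loss*
$$\Lambda=\min_{\lambda\in D}\Big[\lambda\cdot c_T+\sum_{t\le T}d_t(\lambda)\Big].$$

**Lemma 5.** For $\lambda\in D$ we have $0\le d_t(\lambda)\le\kappa$, and $d_t(\lambda)=0$ if $S_t$ is $\lambda$-optimal. Under any policy, $\Lambda\ge0$ and
$$r\cdot X_T=T\Phi+\min_{\lambda\in D}a(\lambda)\cdot\xi_T-\Lambda.\tag{5}$$

*Proof.* If product $j$ in slot $k$ is bought, then $d_t=(a_k-v_jm_j)/v_j\ge0$. If nothing is bought, then $d_t=\sum_{k\text{ empty}}(1+\epsilon_{t,k})a_k\ge0$.

Suppose $S_t$ is $\lambda$-optimal. Every reserved slot whose product is absent then has price $\beta$. Every offered product outside $I$ has score $\beta$. A slot can be empty only if $\beta=0$. So $d_t=0$.

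Finally, for each $\lambda\in D$,
$$r\cdot X_T=\sum_tm_{i_t}+\lambda\cdot(C-c_T)+\mu T=T\Phi+a(\lambda)\cdot\xi_T-\lambda\cdot c_T-\sum_td_t(\lambda).$$
Move the last two terms to the left and minimize over $\lambda$. ∎

**Lemma 6.** Let $\gamma'>0$ be such that $\mathrm{LP}(\gamma',1)$ also has dual optimal set $D$. There is $\varepsilon'>0$ with the following property. Suppose a policy has offered only assortments in $\mathcal S_F$ up to time $t_0=T-n$, has $|c_{t_0}-\gamma'n|\le\varepsilon'n$, and follows $\pi_h$ afterwards. Then $\mathbb E[\Lambda\mid\mathcal F_{t_0}]\le\kappa$. In particular, $\mathbb E\Lambda\le\kappa$ under $\pi_h$.

*Proof.* Non-optimal dual vertices remain non-optimal under small changes of $\gamma'$. So we can choose $\varepsilon'$ such that every $\gamma''$ within $2\varepsilon'$ of $\gamma'$ is positive and has all its optimal duals in $D$.

The first $t_0$ periods have $d_t\equiv0$ on $D$. Restart time at $t_0$, so that the horizon is $n$. By Doob's inequality, the event $\max_t|AW_t|>\varepsilon'n$ has probability at most $\kappa/n$. On that event $\Lambda\le\kappa n$.

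Off that event, take an optimal dual $\lambda\in D$ of $\mathrm{LP}(c_0-AW_{t^*},n)$. By (1), $Y_{t^*}+y^h(b_{t^*})$ is optimal for this LP. Complementary slackness gives $d_t(\lambda)=0$ for $t\le t^*$, and
$$\lambda\cdot c_{t^*}=\lambda\cdot Ay^h(b_{t^*})\le\kappa(n-t^*).$$
Hence $\Lambda\le\kappa(n-t^*)$, which has bounded mean by Lemma 4. ∎

### 3.2 The covariance has two parameters

Fix $a^\circ\in a(D)$, and let $\mathcal L$ be the span of $a(D)-a^\circ$. Each $u\in\mathcal L$ takes a common value $u_*$ on the pooled slots; set $u_*=0$ if there are none. Write $u_i$ for its entry on the slot reserved for $i\in I$. The form
$$\Big(\sum_ku_k\Big)^2+\sum_{i\in I}u_i^2/v_i$$
is positive definite on $\mathcal L$. Choose a basis $u^1,\dots,u^d$ of $\mathcal L$ that is orthonormal for it. Define
$$Z_t=(u^l\cdot\xi_t)_{l\le d},\qquad \mathcal A=\Big\{\alpha\in\mathbb R^d:a^\circ+\sum_l\alpha_lu^l\in a(D)\Big\},\qquad g(z)=\min_{\alpha\in\mathcal A}\alpha\cdot z.$$
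The function $g$ is concave, Lipschitz and positively homogeneous. By (5), every policy satisfies
$$\mathrm{Rev}=T\Phi+\mathbb E\,g(Z_T)-\mathbb E\Lambda.\tag{6}$$

Let $\Gamma(S)$ be the covariance of an increment of $Z$ when $S$ is offered, and put $\langle Z\rangle_t=\sum_{s\le t}\Gamma(S_s)$. By (4), there is $\sigma_0>0$ with $\Gamma(S)\succeq\sigma_0\mathrm{Id}$ for all $S$. Set
$$\eta=(u_*^l)_{l\le d},\qquad w(y)=\sum_{j\ge1,\ j\notin I}y_j/v_j^2,\qquad\Sigma(y)=y_0\,\mathrm{Id}+w(y)\,\eta\eta^\top.$$
If $S\in\mathcal S_F$ leaves a slot empty, then that slot is pooled and $\beta\equiv0$ on $D$. So (4) gives
$$\Gamma(S)=\Sigma(p(S))\qquad(S\in\mathcal S_F).$$

Let $\chi$ be the sum of those linear forms defining $\mathcal K$ that vanish on $F$. Then $\chi\ge0$ on $\mathcal K$ and $\chi=0$ on $F$. If $\chi(p(S))=0$, then $y-\varepsilon p(S)\in\mathcal K$ for $y$ in the relative interior of $F$ and small $\varepsilon>0$, so $S\in\mathcal S_F$. Consequently,
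$$\#\{s\le t:S_s\notin\mathcal S_F\}\le\kappa\chi(Y_t),\qquad|\langle Z\rangle_t-\Sigma(Y_t)|\le\kappa\chi(Y_t).\tag{7}$$

The polytopes $\mathcal A$ and $\mathcal Q$ are affinely isomorphic. For fixed $y\in F$ we have $y\cdot m=0$, so $\mu=\Phi-y\cdot q$. By (3), $a$ is therefore an affine function of $q$. Conversely, $a$ determines $\mu$ and the scores on $I\cup J$ affinely, and these determine $q$.

Let $\lambda,\lambda'\in D$ correspond to $\alpha,\alpha'$ and to $q,q'$. Since $d_t=0$ on $\mathcal S_F$, for $y\in F$ we have
$$(\alpha-\alpha')^\top\Sigma(y)(\alpha-\alpha')=\sum_iy_i(m_i-m_i')^2=\sum_iy_i(q_i-q_i')^2-(\mu-\mu')^2.\tag{8}$$
The right side is the variance of $(q-q')\cdot G$ in the definition of $\psi$.

For positive definite $H$, put
$$U(z,H)=\mathbb E\,g(z+\mathcal N(0,H)).$$
Below, $\nu$ ranges over the unit edge directions of $\mathcal A$, and $k_\nu=(\eta\cdot\nu)^2$. Equation (8) has two consequences.

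- $\psi(y)=U(0,\Sigma(y))$, because centred Gaussian processes with equal increment variances have equal expected minima.
- A solution is quiet exactly when it minimizes $\nu^\top\Sigma(y)\nu=y_0+k_\nu w(y)$ over $F$ for every $\nu$.

## 4. A Gaussian expansion with bounded error

Assume $d\ge1$. The gradient of $g$ is piecewise constant. For each edge $[\alpha,\alpha']$ of $\mathcal A$, it jumps by $\alpha-\alpha'$ across the wall
$$\mathcal W=\{z:g(z)=\alpha\cdot z=\alpha'\cdot z\}\subset\nu^\perp.$$
With $\phi_H$ the density of $\mathcal N(0,H)$, this gives
$$\nabla_z^2U(z,H)=-\sum_{\text{edges}}|\alpha-\alpha'|\,\nu\nu^\top\int_{\mathcal W}\phi_H(z-x)\,dx.\tag{9}$$
For $d=1$ the integral means evaluation at $x=0$.

By the heat equation, the derivative of $U$ in the matrix direction $H'$ is $\frac12\langle\nabla_z^2U,H'\rangle$. Interpolating, as in the Sudakov–Fernique inequality, shows that for positive definite $H,H'$,
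$$\nu^\top H\nu\ge\nu^\top H'\nu\ \text{ for all }\nu\quad\Longrightarrow\quad U(z,H)\le U(z,H').\tag{10}$$

The next lemma is a Lindeberg-type expansion. Its error is bounded because the martingale spends little time near the walls. Put $n_t=T-t+1$.

**Lemma 7.** Fix any policy and a stopping time $\tau\le T$. Let $H_t$ be adapted symmetric matrices with $H_0$ deterministic. Suppose $|H_{t+1}-H_t|\le\kappa$, and $H_t\succeq\kappa^{-1}n_t\mathrm{Id}$ for $t\le\tau$. Put
$$E_t=\Gamma(S_{t+1})+\mathbb E[H_{t+1}-H_t\mid\mathcal F_t].$$
Then
$$\mathbb E\,U(Z_\tau,H_\tau)=U(0,H_0)+\tfrac12\,\mathbb E\sum_{t<\tau}\langle\nabla_z^2U(Z_t,H_t),E_t\rangle+O(1),$$
with an error bound independent of $T$ and of the policy.

*Proof.* Suppose $H\succeq\kappa^{-1}n\,\mathrm{Id}$. Then $|\nabla^j\phi_H|\le\kappa n^{-j/2}\phi_{2H}$ for $j=1,2$.

The integral of $\phi_{2H}(z-\cdot)$ over $\nu^\perp$ is the $\mathcal N(0,2\nu^\top H\nu)$ density at $\nu\cdot z$. This is at most $\kappa(n+(\nu\cdot z)^2)^{-1/2}$. Differentiating (9), we get for $n\ge1$
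$$|\nabla_z^3U|+|\nabla_z^4U|\le\kappa\,\omega(z,n),\qquad\omega(z,n):=\sum_\nu\frac1{\sqrt n\,\sqrt{n+(\nu\cdot z)^2}}.$$

Expand $U(Z_{t+1},H_{t+1})$ around $(Z_t,H_t)$, to second order in $z$ and first order in $H$. By the heat equation, the remainder involves only $\nabla_z^3U$ and $\nabla_z^4U$. The increments are bounded and $n_{t+1}\ge n_t/2$, so the remainder is at most $\kappa\,\omega(Z_t,n_t)$. The remaining terms of the increment of $U$ have conditional mean $\frac12\langle\nabla_z^2U,E_t\rangle$. It therefore suffices to prove
$$\mathbb E\sum_{t<T}\omega(Z_t,n_t)\le\kappa.\tag{11}$$

Fix $\nu$. Let $x_t$ be a fixed positive multiple of $\nu\cdot Z_t$ whose increments are at most $1/2$ in absolute value. Their conditional variance $\sigma^2$ lies in $[\kappa^{-1},1/4]$. Let $V(x,n)=(1+x^2/n)^{-1/2}\in(0,1]$. Direct differentiation gives
$$-V_n+\frac{\sigma^2}2V_{xx}=-\frac{x^4+(1-2\sigma^2)nx^2+\sigma^2n^2}{2\sqrt n\,(n+x^2)^{5/2}}\le-\frac{\sigma^2}{4\sqrt n\,\sqrt{n+x^2}}.$$
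Also $|V_{xxx}|+|V_{xn}|+|V_{nn}|\le\kappa n^{-3/2}$ for $n\ge1$. Hence
$$\frac1{\sqrt{n_t}\sqrt{n_t+x_t^2}}\le\kappa\,\mathbb E\big[V(x_t,n_t)-V(x_{t+1},n_{t+1})\mid\mathcal F_t\big]+\kappa n_t^{-3/2}.$$
Take expectations and sum over $t$. The first term telescopes and the second is summable. This proves (11). ∎

## 5. Proof of Theorem 1

Equation (1) at $s=t=t^*$, together with (P1), gives
$$|X_T-Ty^h|\le\kappa\Big(\max_t|W_t|+T-t^*\Big).$$
So $\pi_h$ has fluid limit $y^h$.

By (6) and Lemma 6, $\mathrm{OPT}\ge T\Phi-\kappa\sqrt T$. Any fluid limit $y$ is feasible for $\mathrm{LP}(\gamma,1)$ and yields revenue $T\,r\cdot y+o(T)$. If $y\notin F$, the regret is therefore linear. In (c) we may thus assume $y\in F$.

If $d=0$, then $g=\psi=0$ and every point of $F$ is quiet. The theorem then follows from (6) and Lemma 6, with any rule $h$. So assume $d\ge1$. We may also assume that $T$ is large.

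Let $\kappa_0$ bound the squared norm of the increments of $(W,\xi)$, and put
$$\rho_t=\big(|W_t|^2+|\xi_t|^2+\kappa_0(T-t)\big)^{1/2}.$$
Under any policy $\rho_t^2$ is a supermartingale, and hence so is $\rho_t$. The increments of $\rho$ are bounded, and $\rho_0=\sqrt{\kappa_0T}$.

### 5.1 Part (a)

Run $\pi_h$. Let $\tau$ be the first $t$ at which (1) with $s=t$ fails, or $T$ if there is none. This is a stopping time, and $\tau\ge t^*$. All terms in that identity have bounded increments. So by (P1), for $t\le\tau$,
$$|Y_t+y^h(b_t)-Ty^h|\le\kappa(1+\rho_t).$$
Applying $\chi$ gives $\chi(Y_t)\le\kappa(1+\rho_t)$. By (7),
$$T\Sigma(y^h)-\langle Z\rangle_t\succeq\Sigma(y^h(b_t))-\kappa(1+\rho_t)\mathrm{Id}.$$
Every $y\in\mathcal K$ has $y_0\ge(\mathbf 1\cdot y)/\sum_{i\ge0}v_i$, so $\Sigma(y^h(b_t))\succeq\kappa^{-1}(T-t)\mathrm{Id}$. For a large constant $R$, the process
$$H_t=T\Sigma(y^h)-\langle Z\rangle_t+R(1+\rho_t)\mathrm{Id}$$
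therefore satisfies the hypotheses of Lemma 7.

Here $E_t\preceq0$, because $\rho$ is a supermartingale. Also $\nabla_z^2U\preceq0$, and $g\ge U$ by Jensen's inequality. Lemma 7 and (10) give
$$\mathbb E\,g(Z_\tau)\ge U(0,H_0)-\kappa\ge U\big(0,(T+\kappa\sqrt T)\Sigma(y^h)\big)-\kappa\ge\sqrt T\,\psi(y^h)-\kappa.$$
Finally, $\mathbb E|Z_T-Z_\tau|\le\kappa\,\mathbb E(T-t^*)\le\kappa$. Equation (6) and Lemma 6 complete the proof of (a).

### 5.2 Part (b): an upper bound for all policies

Let $y^\circ$ be quiet and fix any policy. We construct a process $H_t$ that, along each edge, falls no faster on average than variance is accumulated.

**Two clocks.** Let $k_1=\min_\nu k_\nu$ and $k_2=\max_\nu k_\nu$. Put $f_i(y)=y_0+k_iw(y)$ for $i=1,2$. Then $y^\circ$ minimizes both $f_1$ and $f_2$ on $F$. Put
$$\bar w=\sum_{j\ge1}1/v_j,\qquad\vartheta=\frac{1+k_2\bar w}{1+k_1\bar w}\ge1.$$
Define $\varphi_i(S)=f_i(p(S))$ for $S\in\mathcal S_F$, and $\varphi_i(S)=\sigma_0$ otherwise. Since $w(p(S))\le\bar w\,p_0(S)$,
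$$\sigma_0\le\varphi_1\le\varphi_2\le\vartheta\varphi_1.\tag{12}$$
If $k_\nu=\zeta k_1+(1-\zeta)k_2$ with $\zeta\in[0,1]$, then for every $S$,
$$\nu^\top\Gamma(S)\nu\ge\zeta\varphi_1(S)+(1-\zeta)\varphi_2(S).\tag{13}$$
Let $L_i(t)=\sum_{s\le t}\varphi_i(S_s)$.

**Saving variance costs revenue.** We have $Y_T\in\mathcal K$, $\mathbf 1\cdot Y_T=T$ and $AY_T\le\gamma T+\kappa\rho_T\mathbf 1$. By (5), $T\Phi-r\cdot Y_T\le\Lambda+\kappa\rho_T$. Hoffman's bound gives
$$\operatorname{dist}(Y_T,TF)\le\kappa(\rho_T+\Lambda).$$
By (7), $L_i(T)\ge f_i(Y_T)-\kappa\chi(Y_T)$. Hence there is a constant $R$ with
$$L_i(T)\ge Tf_i(y^\circ)-R(\rho_T+\Lambda),\qquad i=1,2.\tag{14}$$

**The matrix process.** Set $z_i(t)=Tf_i(y^\circ)-L_i(t)-R\rho_t$, and
$$s_1=\max\{z_1,\ z_2/\vartheta,\ \sigma_0n_t\},\qquad s_2=\max\{z_1,\ z_2,\ \sigma_0n_t\}.$$
These processes have bounded increments and satisfy $\sigma_0n_t\le s_1\le s_2\le\vartheta s_1$.

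By (12), the processes $L_1-L_2/\vartheta$, $L_2-L_1$ and $L_i+\sigma_0n_t$ are nondecreasing. So each $s_i+L_i$ is a maximum of three submartingales, and is itself a submartingale.

If $k_1<k_2$, put $\hat w_t=(s_2-s_1)/(k_2-k_1)$. If $k_1=k_2$, then $s_1=s_2$, and we put $\hat w_t=0$. Define
$$H_t=(s_1-k_1\hat w_t)\,\mathrm{Id}+\hat w_t\,\eta\eta^\top.$$
From $s_1\le s_2\le\vartheta s_1$ we get $\hat w_t\ge0$ and $s_1-k_1\hat w_t\ge s_1/(1+k_1\bar w)$. So Lemma 7 applies with $\tau=T$.

We have $\nu^\top H_t\nu=\zeta s_1+(1-\zeta)s_2$. The submartingale property and (13) give $\nu^\top E_t\nu\ge0$ for every edge. By (9), the sum in Lemma 7 is nonpositive. Also $s_i(0)\ge(T-\kappa\sqrt T)f_i(y^\circ)$. Using (10),
$$\mathbb E\,U(Z_T,H_T)\le U(0,H_0)+\kappa\le\sqrt T\,\psi(y^\circ)+\kappa.$$

By (14), $z_i(T)\le R\Lambda$, so $|H_T|\le\kappa(1+\Lambda)$. Since $g$ is Lipschitz,
$$g(Z_T)-\Lambda\le U(Z_T,H_T)+\kappa\sqrt{1+\Lambda}-\Lambda\le U(Z_T,H_T)+\kappa.$$
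With (6), this proves
$$\mathrm{OPT}\le T\Phi+\sqrt T\,\psi(y^\circ)+\kappa.$$

### 5.3 Part (b): choosing the rule

By (10), every quiet solution maximizes $\psi$ over $F$. So by (a) and Section 5.2, $\pi_h$ has bounded regret whenever $\psi(y^h)=\psi(y^\circ)$. This includes every $h$ with $y^h$ quiet.

Fix one edge $[q,q']$ of $\mathcal Q$, with corresponding direction $\nu_0$. The rule $h^\pm$ minimizes first $\sum_iy_i(q_i-q_i')^2$, then $\pm w(y)$, and then the coordinates.

Let $F_0\subset F$ be the set of minimizers of the first functional. It contains $y^\circ$. On $F_0$,
$$\nu^\top\Sigma(y)\nu=\text{const}+(k_\nu-k_{\nu_0})w(y).$$
If some $k_\nu>k_{\nu_0}$, then $y^\circ$ minimizes $w$ on $F_0$. In that case $y^{h^+}$ has the same edge variances as $y^\circ$, so it is quiet. If some $k_\nu<k_{\nu_0}$, the same holds for $y^{h^-}$. If neither occurs, all of $F_0$ is quiet. This also completes the proof of the expansion of OPT.

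For rational data, both rules are computable in polynomial time. Linear programming finds $\operatorname{supp}F$ and $I=\{i\ge1:y_i=v_iy_0\text{ on }F\}$. The polytope $\mathcal Q$ is a projection of a polyhedron of polynomial size, so an edge can be found by passing repeatedly to a facet [12, §6.5].

To choose between the two rules, estimate each $\psi(y^{h^\pm})$ from $\lceil\log^2T\rceil$ Gaussian samples and take the larger estimate. Each sample requires one LP. If the true values are equal, both rules have bounded regret. Otherwise Gaussian concentration bounds the probability of a wrong choice by $\kappa\exp(-\kappa^{-1}\log^2T)$. By (a), a wrong choice costs $O(\sqrt T)$. The expected regret is $O(1)$.

### 5.4 Part (c)

Suppose the fluid limit $y\in F$ is not quiet. Then $Y_T/T\to y$ in probability, and (7) gives $\langle Z\rangle_T/T\to\Sigma(y)$ in probability.

For martingales with bounded increments, this convergence implies $Z_T/\sqrt T\Rightarrow\mathcal N(0,\Sigma(y))$ [13, Ch. 3]. These vectors are bounded in $L^2$. So (6) gives
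$$\mathrm{Rev}\le T\Phi+\sqrt T\,\psi(y)+o(\sqrt T).\tag{15}$$
We now construct a policy with a strictly larger $\sqrt T$ coefficient.

Choose an edge direction $\nu$ and $y'\in F$ with $\nu^\top\Sigma(y')\nu<\nu^\top\Sigma(y)\nu$. Choose $z^\circ$ such that the minimizers of $\alpha\cdot z^\circ$ on $\mathcal A$ form exactly that edge. Near $z^\circ$, the function $g$ is a linear function minus a positive multiple of $|\nu\cdot z|$. Hence for some $\kappa_1>0$, as $\delta\downarrow0$,
$$U(z^\circ,\delta H)=g(z^\circ)-\kappa_1\sqrt{\delta\,\nu^\top H\nu}+o(\sqrt\delta).$$
So there are $\delta\in(0,1)$ and an open ball $\mathcal O$ on which
$$\Delta(z):=U(z,\delta\Sigma(y'))-U(z,\delta\Sigma(y))>0.$$

For $0<\delta'<\delta$, use the following policy.

1. Until time $\lfloor(1-\delta)T\rfloor$, sample assortments independently from a decomposition of $y$.
2. If $Z/\sqrt T\in\mathcal O$ at that time, switch to a decomposition of $y'$; otherwise keep $y$. Continue until time $\lfloor(1-\delta')T\rfloor$.
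3. Follow $\pi_h$, for any fixed $h$.

In the first two phases, offer $\emptyset$ if the sampled assortment is unavailable.

On either branch, let $\bar y\in F$ be the limiting time average of the solutions used in the first two phases. Put
$$\gamma'=\gamma+\frac{1-\delta'}{\delta'}(\gamma-A\bar y).$$
Then $\gamma'\ge\gamma$, and $\lambda\cdot\gamma'=\lambda\cdot\gamma$ for $\lambda\in D$. So $\gamma'$ has dual optimal set $D$.

Outside an event of probability exponentially small in $T$, all sampled assortments are available and the hypotheses of Lemma 6 hold at the start of phase 3. Since $\Lambda\le\kappa T$ always, $\mathbb E\Lambda=O(1)$.

Apply the ordinary central limit theorem to the first two phases. The third phase changes $\mathbb E\,g(Z)$ by at most $\kappa\sqrt{\delta'T}$. With $G_1\sim\mathcal N(0,(1-\delta)\Sigma(y))$, equation (6) gives
$$\liminf_{T\to\infty}\frac{\mathrm{OPT}-T\Phi}{\sqrt T}\ge\psi(y)+\mathbb E[\Delta(G_1);\,G_1\in\mathcal O]-\kappa\sqrt{\delta'},$$
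where $\kappa$ does not depend on $\delta'$. The expectation is positive because $\Sigma(y)$ is positive definite. Let $\delta'\downarrow0$ and compare with (15). ∎

## 6. When a quiet solution exists

### Proof of Corollary 2

A quiet solution exists if $d\le1$, since there is then at most one edge. It also exists if $\eta=0$ (minimize $y_0$), or if $y_0$ is constant on $F$ (minimize $w$).

If $\eta\ne0$, then $|I|<K$ and $\beta>0$ for some $\lambda\in D$. In that case every $S\in\mathcal S_F$ has size $K$.

**Case 1.** If $K=1$, then $d\le1$. If $K=N$, then $\eta\ne0$ would force both $|I|<N$ and $\mathcal S_F=\{\{1,\dots,N\}\}$, which is impossible.

**Case 2.** We may assume $d=2$ and $\eta\ne0$. Then $D$ has nonempty interior in $\mathbb R^2$. Let $S$ consist of $I$ and the $K-|I|$ products of $J$ with the largest weights. It is $\lambda$-optimal for all $\lambda\in D$, so
$$r\cdot p(S)-\lambda\cdot Ap(S)=\Phi-\lambda\cdot\gamma$$
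on an open set. Hence $Ap(S)=\gamma$ and $p(S)\in F$. Among the sets in $\mathcal S_F$, this $S$ minimizes both $p_0(S)$ and $w(p(S))=p_0(S)\sum_{j\in S\setminus I}1/v_j$. So $p(S)$ is quiet.

**Case 3.** Here $\sum_iy_i(q_i-q_i')^2=\sum_k(\lambda_k-\lambda_k')^2(Ay)_k$. If $\lambda_k\ne\lambda_k'$, then resource $k$ binds throughout $F$. So the sum is constant on $F$.

**Case 4.** Suppose there is no quiet solution for some $\gamma$. Then $\eta\ne0$, and there are $y,y'\in F$ with $y_0\ne y_0'$. The vector $x=(y-y')/(y_0-y_0')$ is supported on $\{0\}\cup I\cup J$ and satisfies
$$x_0=1,\qquad x_i=v_i\ \ (i\in I),\qquad\sum_{j\in J}x_j/v_j=K-|I|>0.$$
Take $\lambda\in D$ with $\beta>0$. Let $\mathcal V\subset\mathbb R^{N+1}$ be spanned by $r$, $\mathbf 1$ and the consumption rows of the resources with $\lambda_k>0$. Then $x\perp\mathcal V$ and $m\in\mathcal V$. Since $m_j=\beta/v_j$ on $J$, the projection of $\mathcal V$ to $\mathbb R^J$ contains $(1/v_j)_{j\in J}$.

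If that projection is a proper subspace, this is a nontrivial algebraic condition on $v$. Otherwise, for each $j\in J$ fix $z^j\in\mathcal V$ whose projection is the $j$-th unit vector, with the choice depending only on $(\mathcal V,J)$. From $z^j\cdot x=0$ we obtain
$$K-|I|+\sum_{j\in J}\frac{z_0^j+\sum_{i\in I}z_i^jv_i}{v_j}=0.$$
This condition is also nontrivial, as one sees by letting $v_j\to\infty$ for all $j\in J$. Given $(A,r,K)$, there are only finitely many triples $(I,J,\mathcal V)$. So $v$ lies in a null set that does not depend on $\gamma$.

**Case 5.** Every edge of the feasible set of any $\mathrm{LP}(c,n)$ is parallel to one of finitely many nonzero vectors $x$ determined by $(A,v,K)$. Each has $\mathbf 1\cdot x=0$, and hence has a nonzero product coordinate. If $r\cdot x\ne0$ for all of them, every $\mathrm{LP}(c,n)$ has a unique optimum. A unique optimum is quiet. ∎

### Example 1: tie-breaking decides between $O(1)$ and $\sqrt T$

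Take $K=1$, $\gamma=(\frac14,\frac14)$, $v=(1,1,\frac13)$ and $r=(\frac12,\frac12,1)$. Let $A_1=(1,0)$, $A_2=(0,1)$ and $A_3=(1,1)$.

Then $\Phi=\frac14$ and $D=\{(s,s):0\le s\le\frac12\}$. In the coordinates $(y_1,y_2,y_3)$, the set $F$ is the segment from $(\frac14,\frac14,0)$ to $(0,0,\frac14)$. Neither the primal nor the dual solution is unique.

The variances (8) at the two endpoints are $\frac1{16}$ and $\frac3{16}$. Theorem 1 gives
$$\mathrm{OPT}=T/4-\sqrt{T/(32\pi)}+O(1).$$
Breaking ties against product 3 has bounded regret. By (15), breaking ties in its favour loses at least $(\sqrt3-1-o(1))\sqrt{T/(32\pi)}$, even with re-solving every period.

### Example 2: no quiet solution

Take $K=2$, $\gamma=(1,1,1)$, $v=(1,\frac14,1,4)$ and
$$A_1=(2,1,0),\quad A_2=(1,5,0),\quad A_3=(1,2,3),\quad A_4=(1,\tfrac54,3),\qquad r_i=\frac{A_{i1}+A_{i2}}6.$$
The assortments $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ have mean consumptions $(1,1,0)$, $(1,1,1)$, $(1,1,2)$. Thus $\Phi=\frac13$, and $\lambda_3=0$ on $D$.

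With $\mu=\frac13-\lambda_1-\lambda_2$, product 1 has score $\frac16-\lambda_1$ and each other product has score $\frac16-\lambda_2$. So $D$ is the triangle
$$\{0\le\lambda_1\le\lambda_2\le\tfrac16,\ \lambda_3=0\},$$
and $\mathcal Q$ is an affine copy of it. For $\lambda$ in the relative interior of $D$, only the three assortments above are $\lambda$-optimal. Hence $F$ is the triangle with the following vertices.

| Vertex of $F$ | $\sum_iy_iA_{i1}^2$ | $\sum_iy_iA_{i2}^2$ |
|---|---|---|
| $p(\{1,2\})$ | $17/9$ | $29/9$ |
| $p(\{1,3\})$ | $5/3$ | $\mathbf{5/3}$ |
| $\frac12p(\{1,2\})+\frac12p(\{1,4\})$ | $\mathbf{29/18}$ | $319/144$ |

The two columns correspond to two edges of $\mathcal Q$, and their unique minimizers differ. So no solution is quiet, and every family of policies with a fluid limit has regret $\Omega(\sqrt T)$ on this instance.

## 7. Proof of Theorem 3

We couple policies by a multiparameter time change, an idea due to Kurtz [14]. Take independent unit-rate Poisson processes $P_0,\dots,P_N$, each with its own clock. In a period in which $S$ is offered, advance clock $i$ at speed $p_i(S)$ until some process jumps. The index of that process is the customer's choice.

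This reproduces the model. The durations $e_t$ are i.i.d. $\mathrm{Exp}(1)$ and independent of the choices. The clock vector is $Y_t$, and $W_{t,i}=P_i(Y_{t,i})-Y_{t,i}$.

Run $\pi_h$ and a deterministic optimal policy on the same Poisson processes. Call their terminal values $(Y,W)$ and $(Y',W')$.

Both $Y_i$ and $Y_i'$ are integrable stopping times for the filtration of $P_i$ enlarged by the complete paths of the other processes. Indeed, to decide whether $Y_i\le u$, run the policy until it finishes or tries to move clock $i$ past $u$. Optional stopping gives $\mathbb E(W_i-W_i')^2=\mathbb E|Y_i-Y_i'|$. With $\Delta=\mathbb E\|Y-Y'\|_1<\infty$, it follows that
$$\mathbb E|W-W'|\le\sqrt\Delta.\tag{16}$$

Put $\hat y=y^h(b_0-BW)$ and $\hat y'=y^h(b_0-BW')$. By (1) with $s=t^*$ and $t=T$, the vector $\hat y-Y$ is a difference of two nonnegative vectors, each of total mass $\sum_{t>t^*}e_t$. Cauchy–Schwarz and Lemma 4 give
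$$\mathbb E|\hat y-Y|\le\kappa\sum_{n\ge1}\mathbb P(T-t^*\ge n)^{1/2}\le\kappa.\tag{17}$$

The vector $Y'$ is feasible for $\mathrm{LP}(b_0-BW')$, whose unique optimum is $\hat y'$. Let $\theta=\mathbb E\,r\cdot(\hat y'-Y')\ge0$. Hoffman's bound gives $\mathbb E|\hat y'-Y'|\le\kappa\theta$. Together with (P1), (16) and (17), this yields
$$\Delta\le\kappa(1+\theta+\sqrt\Delta),\qquad\text{so}\qquad\Delta\le\kappa(1+\theta).$$
The regret therefore satisfies
$$\mathbb E\,r\cdot(Y'-Y)\le-\theta+\kappa\sqrt\Delta+\kappa\le-\theta+\kappa\sqrt{1+\theta}\le\kappa.$$
None of these constants depends on $C$ or $T$. ∎
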